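\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\allowdisplaybreaks\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Birational geometry of cones of lines having high contact]{Birational geometry of cones of lines having high contact with general hypersurfaces and applications}
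\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$, and let $\Lambda^h_p$ be the scheme of lines having contact order at least $h$ with $X$ at $p$. Bastianelli, Ciliberto, Flamini and Supino proved that $\Lambda^h_p$ has the expected dimension for every $p\in X$. Set $h_n=\lfloor\frac{\sqrt{8n+1}+1}{2}\rfloor$. We prove that for $8\le h\le\min\{d,n+1-h_n\}$ and every $p\in X$, the scheme $\Lambda^h_p$ is normal, irreducible and not ruled. We also bound the locus swept out by rational surfaces in the schemes $\Lambda^h_p$. As an application, for $d\ge 2n+2$ and $2\le k\le n-6$, the least degree of irrationality of a $k$--dimensional subvariety through a general point of $X$ satisfies $\irr_k(X)\ge d-\min\{n-k,h_n+1\}$. For each $j\ge 6$ and all large $n$, we obtain the exact value $\irr_{n-j}(X)=d-j$.
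\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of degree $d$, and let $3\le h\le\min\{n+1,d\}$. The lines meeting $X$ with multiplicity at least $h$ at a point $p$ fill up a cone $V^h_p$. Its base $\Lambda^h_p\subset\PP^{n-1}$ is cut out by equations of degrees $2,3,\dots,h-1$. Bastianelli, Ciliberto, Flamini and Supino \cite[Theorem 1.1]{BCFS2} showed that if $X$ is general, then $\Lambda^h_p$ has dimension $n+1-h$ at \emph{every} point $p\in X$.

In this paper we study the singularities and the birational geometry of all these complete intersections. We set
$$h_n:=\left\lfloor\frac{\sqrt{8n+1}+1}{2}\right\rfloor.$$
This is the largest integer $h$ with $\binom h2\le n$, that is, the largest $h$ for which the general $\Lambda^h_p$ is Fano.

\begin{theorem}\label{thm:cones}
Let $n\ge3$, let $X\subset\PP^{n+1}$ be a general hypersurface of degree $d$, and let $3\le h\le\min\{n+1,d\}$.
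\begin{itemize}
\item[(i)] For every $p\in X$, the singular locus of $\Lambda^h_p$ has dimension at most $h_n-2$. In particular, $\Lambda^h_p$ is normal and irreducible if $h\le n+1-h_n$.
\item[(ii)] Assume that $X$ is very general and $h\le n+1-h_n$. If $h\ge8$, there is no point $p\in X$ such that $\Lambda^h_p$ is ruled. If $h=7$, the points $p$ such that $\Lambda^h_p$ is ruled lie on countably many subvarieties of dimension at most $3$.
\end{itemize}
\end{theorem}

The cones $V^h_p$ govern several measures of irrationality of $X$. For $1\le k\le n$, the $k$--\emph{irrationality degree} $\irr_k(X)$ is the least integer $c$ such that a general point of $X$ lies on an irreducible $k$--dimensional subvariety $Z\subset X$ with a dominant rational map $Z\dashrightarrow\PP^k$ of degree $c$. It is a non--decreasing function of $k$. Let $n\ge3$ and let $X$ be very general of degree $d\ge2n+2$. Then $\irr_n(X)=d-1$ by \cite[Theorem C]{BDELU}, while \cite[Theorem 1.2]{BCFS2} and \cite[Theorem 1.1]{BCFS1} give
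\begin{equation}\label{eq:known}
\irr_k(X)\ge d-\min\left\{n+1-k,\ \left\lfloor\frac{\sqrt{16n+9}-1}{2}\right\rfloor\right\},
\end{equation}
with equality for $k\ge n-2$. To our knowledge, \eqref{eq:known} is the best bound in the literature for $2\le k\le n-3$. We improve both terms of the minimum. The second one drops from about $2\sqrt n$ to about $\sqrt{2n}$.

\begin{theorem}\label{thm:lower}
Let $n\ge3$ and let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\ge2n+2$. Then $\irr_k(X)\ge d-h_n-1$ for all $k\ge2$, and
\begin{equation}\label{eq:lower}
\irr_k(X)\ge d-\min\{n-k,\ h_n+1\}\quad\text{for }2\le k\le n-6.
\end{equation}
\end{theorem}

In the opposite direction, we use the theorem of Predonzan that a general complete intersection of given multi--degree is unirational once its dimension is large enough (see \cite{PS}, and \cite{Ch} for better bounds). It follows that \eqref{eq:lower} is sharp in each fixed codimension.

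\begin{theorem}\label{thm:exact}
Let $X$ be as in Theorem \ref{thm:lower}, and let $k\ge1$ and $3\le h\le n-k$. If the general complete intersection of type $(2,\dots,h-1)$ in $\PP^{n-1}$ is unirational, then $\irr_k(X)\le d-h$. In particular, for each $j\ge6$ there is an integer $n_0(j)$ such that
$$\irr_{n-j}(X)=d-j\quad\text{whenever }n\ge n_0(j).$$
\end{theorem}

One would like to know $\irr_k(X)$ for all $n$ and $k$, and we do not achieve this. For $j=3,4,5$ and large $n$, we only get $\irr_{n-j}(X)\in\{d-j-1,d-j\}$. For small $k$, the problem is tied to the unirationality of Fano complete intersections. Indeed, by Theorem \ref{thm:exact}, a single case with $2\le k\le n-3$ and $\irr_k(X)>d-\min\{n-k,h_n\}$ would produce a smooth Fano complete intersection which is not unirational. Unless such a variety exists, \eqref{eq:lower} is an equality for $n-k\le h_n$, and it is within one of the true value for all the remaining $k\ge2$.

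\smallskip
Theorem \ref{thm:cones}(ii) relies on the specialization of ruledness, following Koll\'ar \cite{K1}; see \cite{F} for a recent refinement. We combine it with a theorem of Karpenko and Merkurjev \cite{KM}, whose bearing on ruledness of quadrics is discussed by Totaro \cite{T}. Degenerations to quadric bundles were used for rationality questions by Schreieder \cite{S}. The closest results we know are those of Hotchkiss \cite{H} and of B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ}, who proved that very general hypersurfaces of degree at least four are stably irrational in every dimension. We do not use these results, and we claim no priority for the degeneration in Lemma \ref{lem:35}. Note that a statement on very general complete intersections would not suffice here, as $\Lambda^h_p$ may satisfy up to $n$ special conditions.

The bound $d-h_n-1$ comes from a study of rational curves on $\Lambda^h_p$. It starts from the variational method of Ein \cite{E} and Voisin \cite{V}, which was recently applied in \cite{BP} to complete intersections of much larger total degree. We combine this method with Castelnuovo's, in order to produce scrolls. Scrolls play a related role in \cite{CR}.

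\smallskip
The plan of the paper is the following. Section \ref{sec:sing} deals with the singularities of the cones, and Section \ref{sec:ruled} completes the proof of Theorem \ref{thm:cones}. Section \ref{sec:curves} is devoted to rational curves. In Section \ref{sec:bounds} we prove Theorems \ref{thm:lower} and \ref{thm:exact}.

\subsection*{Notation}
The ground field is $\CC$. \emph{General} means outside a proper closed subset, and \emph{very general} means outside countably many of them. An integral variety is \emph{ruled} if it is birational to $Y\times\PP^1$ for some $Y$. A \emph{rational normal curve} is understood to be such in its own span, and lines are allowed.

\section{Singularities of cones of lines having high contact}\label{sec:sing}

Given $3\le h\le\min\{n+1,d\}$, we set throughout
$$N:=n-1,\qquad s:=h-2,\qquad m:=N-s=n+1-h.$$
Let $S_a:=\CC[z_0,\dots,z_N]_a$ and $\bS:=\bigoplus_{a=2}^{s+1}S_a$. An element $\bF=(F_2,\dots,F_{s+1})\in\bS$ defines a subscheme $Y_\bF\subset\PP^N$. We write $\PP(T_X)$ for the $(2n-1)$--dimensional variety of pairs $(p,\ell)$ with $\ell$ tangent to $X$ at $p$, and we regard $\Lambda^h_p$ as a subscheme of its fiber over $p$. The next lemma is a variant of \cite[Lemma 2.2]{BCFS1}.

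\begin{lemma}\label{lem:transfer}
Consider a projectively invariant property of subschemes of $\PP^N$. Assume that the $\bF$ for which $Y_\bF$ has this property lie on countably many subvarieties of $\bS$ of codimension at least $c$. Then, for very general $X$, the points $p$ for which $\Lambda^h_p$ has the property lie on countably many subvarieties of $X$ of codimension at least $c$. If finitely many subvarieties of $\bS$ suffice, then $X$ may be taken general.

The same holds for properties of pointed subschemes, with $\PP^N\times\bS$ and $\PP(T_X)$ in place of $\bS$ and $X$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of pairs $(\gamma,\Phi)$, where $\gamma\in GL_{n+2}$ and $\Phi$ is a form of degree $d$ such that
$$(\Phi\circ\gamma)(x_0,z_0,\dots,z_N,0)=\sum_{a=2}^d x_0^{d-a}F_a(z)\quad\text{for some }F_a\in S_a.$$
Then $\mathcal F$ is the product of $GL_{n+2}$, $\bS$ and an affine space. So a subvariety of $\bS$ of codimension at least $c$ pulls back to such a subvariety of $\mathcal F$. This in turn meets the fiber $\mathcal F_\Phi$ over a general $\Phi$ in codimension at least $c$.

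If $X=V(\Phi)$ is smooth, then $\mathcal F_\Phi$ is a bundle over $X$ with irreducible fibers, via $\gamma\mapsto p=\gamma[1:0:\ldots:0]$. Moreover, $Y_\bF$ is projectively equivalent to $\Lambda^h_p$. If $\Lambda^h_p$ has the property, the whole fiber over $p$ lies in the union of the above subvarieties, hence in one of them. The assertion follows. In the pointed case, use the bundle $\PP^N\times\mathcal F_\Phi\to\PP(T_X)$.
\end{proof}

Let $\Sing(\bF)\subset Y_\bF$ be the locus where the Jacobian matrix of $\bF$ has rank less than $s$.

\begin{lemma}\label{lem:sing}
For $0\le t\le N$, the closed set $\{\bF\in\bS\mid\dim\Sing(\bF)\ge t\}$ has codimension at least $\binom{t+2}2$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ parameterize the following data: an element $\bF\in\bS$, linearly independent points $x_0,\dots,x_t\in Y_\bF$, and for each $j$ a linear relation $\lambda_j\in\PP^{s-1}$ among the differentials of the $F_a$ at $x_j$. Fix the $x_j$ and the $\lambda_j$, and assume that $x_j$ is the $j$--th coordinate point. Then $\bF$ satisfies
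$$F_a(x_j)=0\quad(2\le a\le s+1),\qquad\sum_a\lambda_{j,a}\frac{\partial F_a}{\partial z_i}(x_j)=0\quad(j<i\le N).$$
These $(t+1)(s+N)-\binom{t+1}2$ linear equations involve pairwise disjoint sets of coefficients, so they are independent. The $x_j$ and the $\lambda_j$ depend on $(t+1)(N+s-1)$ parameters. Hence $\dim\mathcal J\le\dim\bS-(t+1)+\binom{t+1}2$. If $\dim\Sing(\bF)\ge t$, the fiber of $\mathcal J$ over $\bF$ has dimension at least $t(t+1)$. So the codimension is at least $(t+1)+\binom{t+1}2=\binom{t+2}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}(i)]
Apply Lemma \ref{lem:sing} with $t=h_n-1$. Since $\binom{h_n+1}2>n$, Lemma \ref{lem:transfer} shows that every $\Lambda^h_p$ is smooth of dimension $m$ outside a set of dimension at most $h_n-2$. If $m\ge h_n$, then $\Lambda^h_p$ is a connected complete intersection which is regular in codimension one. Thus it is normal and irreducible.
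\end{proof}

\section{Ruledness and cones of lines having high contact}\label{sec:ruled}

We use two known results. The first is Matsusaka's theorem \cite[Theorem IV.1.6]{K2}. The form below follows by restricting to a general curve through the given point of the base.

\begin{theorem}\label{thm:Mat}
Let $\pi\colon\mathcal E\to B$ be a morphism of finite type to an integral variety, whose geometric generic fiber is integral and ruled. If $\pi$ is smooth at the general point of an irreducible component $Q$ of a closed fiber, then $Q$ is ruled.
\end{theorem}

The second is a special case of \cite[Theorem 3.1]{KM}. Recall that the \emph{first Witt index} of an anisotropic quadratic form is the least positive Witt index that it acquires over a field extension.

\begin{theorem}\label{thm:KM}
Let $Q$ be the projective quadric defined by an anisotropic form with first Witt index $1$, over a field of characteristic zero. Then every rational map $Q\dashrightarrow Q$ over that field is dominant.
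\end{theorem}

We first construct one non--ruled variety of bounded degree in each dimension.

\begin{lemma}\label{lem:35}
For every $m\ge3$, there is a smooth complete intersection $E\subset\PP^{m+2}$ of a cubic and a quintic which is not ruled.
\end{lemma}

\begin{proof}
Set $r:=\lceil m/2\rceil$. Choose general forms: a cubic $G$, quadrics $q_1,\dots,q_r$, linear forms $a_1,\dots,a_r$ and a quintic $a_0$. The variety $Z:=V(G,q_1,\dots,q_r)$ is smooth and irreducible, of dimension $\nu=m+1-r\ge r$. Its canonical bundle is $\cO_Z(2r-m)$, so $Z$ is not uniruled. For general $t$, the complete intersection
$$E_t:=V\Big(G,\ t^2a_0+\sum_{i=1}^r a_iq_i^2\Big)$$
is smooth. On a general affine chart $\mathbb A^{m+2}$, consider
$$\mathcal E:=\Big\{(x,w,t)\in\mathbb A^{m+2}\times\mathbb A^r\times\mathbb A^1\ \Big|\ G=0,\quad q_i=tw_i\ (1\le i\le r),\quad a_0+\sum a_iw_i^2=0\Big\}.$$
The fiber over $t\ne0$ is an open subset of $E_t$. The fiber over $0$ has a component $Q$ dominating $Z$. Its generic fiber over $Z$ is birational to the quadric of the form $\phi=\langle a_0,\dots,a_r\rangle$ over $\CC(Z)$. By the Jacobian criterion, $\mathcal E\to\mathbb A^1$ is smooth at the general point of $Q$. In view of Theorem \ref{thm:Mat}, it is enough to prove that $Q$ is not ruled, for then the very general $E_t$ is not ruled.

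By Bertini's theorem, there is a point of $Z$ where $a_0\ne0$ and where $a_1,\dots,a_r$ are the first members of a system of local parameters $t_1,\dots,t_\nu$. This embeds $\CC(Z)$ into $L:=\CC((t_1))\cdots((t_\nu))$, and $\phi_L\cong\langle1,t_1,\dots,t_r\rangle$. The coefficients have distinct valuations in $\mathbb Z^\nu/2\mathbb Z^\nu$, so $\phi$ is anisotropic. Over $L(\sqrt{t_1})$, it is the sum of a hyperbolic plane and the anisotropic form $\langle t_2,\dots,t_r\rangle$. Thus $\phi$ has first Witt index $1$.

Suppose that $Q$ is birational to $Q'\times\PP^1$. As $Z$ is not uniruled, the map $Q'\times\PP^1\dashrightarrow Z$ factors through $Q'$. Projecting onto $Q'\times\{c\}$, for general $c\in\PP^1$, gives a non--dominant rational map $Q\dashrightarrow Q$ over $Z$. This contradicts Theorem \ref{thm:KM}.
\end{proof}

To pass from one variety to a codimension estimate, we look at the complete intersections having $E$ as a component.

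\begin{proposition}\label{prop:ruled}
Let $s\ge5$ and $m\ge3$. The $\bF\in\bS$ such that $Y_\bF$ is integral and ruled lie on countably many subvarieties of codimension at least $c$, where
$$c:=m+3\quad\text{if }s=5,\qquad c:=\min\left\{(s-2)(m+3),\binom{m+4}2\right\}\quad\text{if }s\ge6.$$
\end{proposition}

\begin{proof}
Split the coordinates of $\PP^N$ as $x_0,\dots,x_{m+2},y_1,\dots,y_{s-2}$. Let $E=V(y_1,\dots,y_{s-2},G,G')$ be as in Lemma \ref{lem:35}, where $G(x)$ is a cubic and $G'(x)$ is a quintic. Let $W\subset\bS$ be the linear space of the $\bF$ of the form
$$F_5=PG,\qquad F_{s+1}=P'G',\qquad F_a=\sum_{i=1}^{s-2}A_{a,i}\,y_i\quad(a\ne5,s+1),$$
where $P$, $P'$ and $A_{a,i}$ are forms in $x$ of degrees $2$, $s-4$ and $a-1$. The matrix $A=(A_{a,i})$ is square. Let $W_0\subset W$ be the locus where $PP'\det A$ vanishes on $E$. If $\bF\in W\smallsetminus W_0$, the Jacobian matrix of $\bF$ has rank $s$ at the general point of $E$. So $E$ is a component of $Y_\bF$, and the universal family over $\bS$ is smooth at its general point.

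\begin{claim}\label{claim:W0}
One has $\codim_WW_0\ge c$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:W0}]
No quadric of $\PP^{m+2}$ contains $E$. So the restrictions to $E$ of the forms of degree $b$ span a space of dimension $m+3$ if $b=1$, and of dimension at least $\binom{m+4}2$ if $b\ge2$. This settles the loci where $P$ or $P'$ vanishes on $E$.

If $\det A$ vanishes on $E$, then either the row of $F_2$ is zero, or a later row is a $\CC(E)$--linear combination of the preceding ones. The first case has codimension $(s-2)(m+3)$. In the second case, fix the preceding rows. They are annihilated by a non--zero vector over $\CC(E)$, which must annihilate the new row as well. Hence the restriction to $E$ of one entry of the new row is determined by the other entries. These entries have degree at least $2$, so this gives at least $\binom{m+4}2$ linear conditions.
\end{proof}

Assume now that $Y_\bF$ is integral and ruled. Let $B_0$ be the smallest closed subvariety of $\bS$ defined over $\overline{\mathbb Q}$ and containing $\bF$, and let $B$ be the closure of $\CC^*\cdot B_0$. Only countably many $B$ arise in this way. The geometric generic fiber of the universal family over $B$ is integral and ruled. Since $E$ is not ruled, Theorem \ref{thm:Mat} gives $B\cap W\subset W_0$. As $0\in B\cap W$, we get
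$$\codim_\bS B\ge\codim_W(B\cap W)\ge\codim_WW_0\ge c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}(ii)]
Here $m\ge h_n\ge3$, and every $\Lambda^h_p$ is integral by part (i). If $h\ge8$, then $(s-2)(m+3)>m+s+1=n$ and $\binom{m+4}2>\binom{h_n+1}2>n$. If $h=7$, then $m+3=n-3$. In both cases we conclude by Proposition \ref{prop:ruled} and Lemma \ref{lem:transfer}.
\end{proof}

\section{Rational curves and cones of lines having high contact}\label{sec:curves}

Set $D:=\sum_{a=2}^{s+1}a=\binom s2+2s$ and $\kappa:=D-N-1$, so that the general $Y_\bF$ has canonical bundle $\cO(\kappa)$. In this section we assume
\begin{equation}\label{eq:hyp}
s\ge5\quad\text{and}\quad\kappa\ge s+1,\qquad\text{whence}\quad m=D-1-\kappa-s\le\binom s2-2.
\end{equation}

Let $A_j$ be the space of binary forms of degree $j$, and write $\cO=\cO_{\PP^1}$. Let $f\in A_e^{N+1}$ define a morphism $\PP^1\to\PP^N$ of degree $e$, birational onto its image. We set
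$$M_a:=\ker\big(S_a\otimes\cO\to\cO(ae)\big),\qquad M_1\cong\bigoplus_{i=1}^N\cO(-\mu_i),\quad\mu_1\ge\dots\ge\mu_N\ge0.$$
We call $\mu=(\mu_i)$ the \emph{type} of the curve. Then $\sum\mu_i=e$, and $\mu_1=1$ exactly for rational normal curves. Let $\mathcal Y_\mu\subset\PP^N\times\bS$ be the closure of the set of pairs $(x,\bF)$ such that $x$ lies on a rational curve of type $\mu$ in $Y_\bF$. Our goal is the following.

\begin{proposition}\label{prop:curves}
Assume \eqref{eq:hyp}. If $\mu_1\ge2$, then $\dim\mathcal Y_\mu<\dim\bS$.
\end{proposition}

For the next two lemmas, we suppose that $\mu$ is a counterexample. We choose an irreducible component $\mathcal T$ of the variety of pairs $(f,\bF)$, with $f$ of type $\mu$ and $\bF(f)=0$, which sweeps out a locus of dimension at least $\dim\bS$ in $\PP^N\times\bS$. It is invariant under $GL_{N+1}\times GL_2$. We fix a general point $(f,\bF)\in\mathcal T$.

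For a bundle $\mathcal E=\bigoplus\cO(-\lambda_i)$ and an integer $y\ge0$, we put
$$\theta(\mathcal E,y):=h^1(\mathcal E(y-1))=\sum\max\{\lambda_i-y,0\},\qquad\mathcal E^{[y]}:=\bigoplus_{\lambda_i\le y}\cO(-\lambda_i).$$
The subbundle $\mathcal E^{[y]}$ is canonical, and any morphism $\mathcal E_1\to\mathcal E_2$ sends $\mathcal E_1^{[y]}$ into $\mathcal E_2^{[y]}$.

A general $g\in S_1$ cuts out a set $\Gamma\subset\PP^1$ of $e$ distinct points. We trivialize $\cO(1)$ along $\Gamma$, and we write $A_jS_a\subset\CC^\Gamma$ for the span of the restrictions of products. Set $\overline S_a:=S_a/gS_{a-1}$ and $K_a:=\ker(\overline S_a\otimes\cO\to\cO_\Gamma)$. Then $\deg K_a=-e$, and there are exact sequences
\begin{equation}\label{eq:MK}
0\to M_{a-1}\xrightarrow{\ g\ }M_a\to K_a\to0.
\end{equation}
In particular, $K_1\cong M_1$. The numbers
$$\Delta_a(y):=\theta(K_a,y)=\dim\big(\CC^\Gamma/A_{y-1}S_a\big)$$
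are non--increasing in $a$.

\begin{lemma}\label{lem:ineq}
Let $y\ge0$, $u:=\#\{i\mid\mu_i>y\}$ and $\delta:=\sum_{i>u}\mu_i$. Then
\begin{equation}\label{eq:ineq1}
\sum_{a=2}^{s+1}\sum_{b=1}^a\Delta_b(y)+my-\kappa e\ge\max\{0,\ (N-u)\Delta_1(y)-u\delta\}.
\end{equation}
If moreover $u\le\kappa$, then
\begin{equation}\label{eq:ineq2}
\sum_{a=2}^{s+1}\sum_{b=1}^a\big(\Delta_1(y)-\Delta_b(y)\big)\le(u+1)\Delta_1(y)+(m-\kappa u)y.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the tangent space to $\mathcal T$ at $(f,\bF)$, whose elements are pairs $(\dot f,\dot\bF)$. By $GL_{N+1}$--invariance, the map $T\otimes\cO\to\cO(e)^{N+1}$ given by $\dot f$ is surjective. Its kernel $\mathcal V$ has degree $-(N+1)e$. Differentiating $\bF(f)=0$, we see that $\dot\bF$ defines a map
$$\beta\colon\mathcal V\to\mathbf M:=\bigoplus_{a=2}^{s+1}M_a.$$
For a fixed non--zero $t\in\CC^2$, the map $\mathcal T\to\CC^{N+1}\times\bS$ sending $(f,\bF)$ to $(f(t),\bF)$ has image of dimension at least $\dim\bS+1$. By generic smoothness, $\beta$ has rank at least $\dim\bS-N$. Since $\mathbf M$ has rank $\dim\bS-s$ and degree $-De$, the sheaf $\coker\beta$ has rank at most $m$ and degree $\deg(\ker\beta)-\kappa e$.

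Sections of $(\im\beta)(y-1)$ are sections of $\mathbf M(y-1)$. Comparing Euler characteristics, we get
$$\theta(\im\beta,y)\le\theta(\mathbf M,y)+my+\deg(\ker\beta)-\kappa e.$$
As $\ker\beta$ is a subsheaf of a trivial bundle, $\theta(\ker\beta,y)\le-\deg(\ker\beta)$. Hence $\theta(\mathcal V,y)\le\theta(\mathbf M,y)+my-\kappa e$. By \eqref{eq:MK}, this is at most the left--hand side of \eqref{eq:ineq1}.

The type is constant on $\mathcal T$. So $\mathcal W:=M_1^{[y]}$ extends to an equivariant subbundle of the trivial bundle with fiber $S_1$ on $\mathcal T\times\PP^1$. Its derivative is a map $T\otimes\cO\to\mathcal W^*\otimes\big((S_1\otimes\cO)/\mathcal W\big)$. Since $\mathcal W$ annihilates $f$, this restricts to a map
$$\mathcal V\to\mathcal W^*\otimes(M_1/\mathcal W)=\bigoplus_{i\le u<l}\cO(\mu_l-\mu_i).$$
The latter is surjective, because the stabilizer of the vector $f(t)$ acts transitively on the subspaces of $(M_1)_t$ of any given dimension. Therefore
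$$\theta(\mathcal V,y)\ge\sum_{i\le u<l}(\mu_i-\mu_l-y)=(N-u)\Delta_1(y)-u\delta,$$
which proves \eqref{eq:ineq1}. To get \eqref{eq:ineq2}, substitute $e=\Delta_1(y)+uy+\delta$, note that the double sum has $D=N+1+\kappa$ terms, and use $(\kappa-u)\delta\ge0$.
\end{proof}

By \eqref{eq:ineq2}, the spaces $A_{y-1}S_a$ grow slowly with $a$. We now deduce that the curve lies on a scroll. We shall use that, as $g$ varies, the monodromy acts on $\Gamma$ as the full symmetric group \cite[Chapter III, \S1]{ACGH}. Hence a subset of $\Gamma$ canonically attached to $g$ is either empty or all of $\Gamma$. Likewise, if $L\subset\CC^\Gamma$ is a subspace canonically attached to $g$, then any $\dim L$ points of $\Gamma$ impose independent conditions on $L$. For two such non--zero subspaces, separating points by products gives Castelnuovo's inequality
\begin{equation}\label{eq:Cast}
\dim LL'\ge\min\{e,\ \dim L+\dim L'-1\}.
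\end{equation}

\begin{lemma}\label{lem:scroll}
One has $\mu_1\ge3$. Moreover, there are a smooth projective surface $\Sigma$, a fibration $\pi\colon\Sigma\to\PP^1$ and a generically finite morphism $\varphi\colon\Sigma\to Y_\bF$ with the following properties. The image of $\varphi$ contains $f(\PP^1)$, a general fiber $Z$ of $\pi$ maps isomorphically onto a rational normal curve, and $H:=\varphi^*\cO_{\PP^N}(1)$ satisfies
$$K_{\Sigma/\PP^1}\cdot H\le H^2\qquad\text{and}\qquad2H^2+H\cdot Z<e.$$
\end{lemma}

\begin{proof}
Let $y$ be the largest integer with $\Delta_1(y)\ge y$, and let $u$ and $\delta$ be as in Lemma \ref{lem:ineq}. Since $\mu_1\ge2$, we have $y\ge1$ and $u\ge1$. Furthermore,
\begin{equation}\label{eq:level}
\Delta_1(y+1)\le y\le\Delta_1(y)\le y+u,\qquad e=u(y+1)+\Delta_1(y+1)+\delta\ge(u+1)y.
\end{equation}

\begin{claim}\label{claim:D4}
One has $u<s$ and $\Delta_4(y)>0$.
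\end{claim}

\begin{proof}[Proof of Claim \ref{claim:D4}]
Inequality \eqref{eq:ineq1} for $y+1$ gives $\kappa u(y+1)\le\kappa e\le(D+m)(y+1)$. As $D+m<s(s+1)\le s\kappa$, we get $u<s$. In particular, \eqref{eq:ineq2} holds for $y$.

If $\Delta_4(y)=0$, the left--hand side of \eqref{eq:ineq2} is at least $\binom{s-1}2\Delta_1(y)$. Since $1\le y\le\Delta_1(y)$, we obtain
$$\binom{s-1}2\le\max\{u+1,\ u+1+m-\kappa u\}\le\max\{s,\ m+2-\kappa\}.$$
This is impossible, because \eqref{eq:hyp} gives $s<\binom{s-1}2$ and $m+2-\kappa\le\binom{s-1}2-2$.
\end{proof}

For $a\le3$, set $J_a:=K_a^{[y]}$ and $R_a:=(\overline S_a\otimes\cO)/J_a$. Each $R_a$ is globally generated and fits in an exact sequence
$$0\to K_a/J_a\to R_a\to\cO_\Gamma\to0.$$
Linear forms induce maps $R_a\to R_{a+1}$, and $\deg R_1=\delta$. Let $g'\in S_1$ be a second general linear form.

\begin{claim}\label{claim:rank}
The sheaves $R_1,R_2,R_3$ are vector bundles of rank $u$. The maps $g'\colon R_1\to R_2$ and $g'^2\colon R_1\to R_3$ are injective.
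\end{claim}

\begin{proof}[Proof of Claim \ref{claim:rank}]
The torsion of $R_a$ injects into $\cO_\Gamma$, so by monodromy it is zero or all of $\cO_\Gamma$. In the second case $K_a/J_a$ would be a quotient of $R_a$. This is absurd, since $K_a/J_a$ is a negative bundle, non--zero by Claim \ref{claim:D4}. So $R_a$ is locally free.

By Serre duality, $\Hom(K_a,\cO(-j-1))$ is the space of functionals on $\CC^\Gamma$ killing $A_{j-1}S_a$, compatibly with multiplication by forms. By monodromy, the proper subspace $A_{y-1}S_4$ contains no coordinate vector. So it is killed by a functional $\lambda$ with no zero coordinate, which we view as a map $K_4\to\cO(-y-1)$. Consider
$$\Psi\colon K_1\to S_1^*\otimes\cO(-y-1),\qquad w\mapsto\big(l\mapsto\lambda(lg'^2w)\big).$$
It factors through $g'^2\colon K_1/J_1\to K_3/J_3$. Suppose that its image $\mathcal P$ has rank less than $u$. Then
$$\dim\Hom(\mathcal P,\cO(-1))\le\mu_1+\dots+\mu_{u-1}\le e-y-1.$$
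However, this subspace of $\Hom(K_1,\cO(-1))=(\CC^\Gamma)^*$ contains $A_yS_1\cdot g'^2\lambda$, which has dimension $e-\Delta_1(y+1)\ge e-y$. Thus $\mathcal P$ has rank $u$, and both maps in the statement are injective.

For $a=2,3$, the quotient $R_a/R_1$ is globally generated, so $\deg R_a\ge\delta$. Every summand of $K_a/J_a$ has degree at most $-y-1$. Hence \eqref{eq:level} gives
$$(y+1)\operatorname{rk}R_a\le e-\deg R_a\le e-\delta<(u+1)(y+1),$$
and $R_a$ has rank $u$.
\end{proof}

Put $\varepsilon:=\deg R_2$ and $\eta:=\varepsilon-\delta\ge0$. Let $1\le y'\le y$ be such that all summands of $J_1$ and $J_2$ have degree at least $-y'$. The space $H^0(R_2)$ embeds in $\CC^\Gamma$ as a subspace $L$ of dimension $\varepsilon+u$. Since $H^1(J_2(y'-1))=0$, we have $A_{y'-1}L\subset A_{y'-1}S_2$. Computing degrees, and applying \eqref{eq:Cast} to $L$ and $A_{y'-1}S_a$, we get
\begin{equation}\label{eq:growth}
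\Delta_2(y')=\Delta_1(y')-\eta,\qquad\Delta_{a+2}(y')\le\max\{0,\ \Delta_a(y')-\varepsilon-u+1\}.
\end{equation}
Take $y'=y$ and $a=2$. As $\Delta_4(y)>0$ and $\Delta_1(y)\le y+u$, it follows that
\begin{equation}\label{eq:small}
2\eta\le\varepsilon+\eta\le y.
\end{equation}

Next we lift $J_2$ to a family of quadrics which does not depend on $g$.

\begin{claim}\label{claim:lift}
Let $I:=M_2^{[y]}$. The map $I\to J_2$ is generically surjective.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lift}]
Define $K_2'$ and $J_2'$ by using $g'$ in place of $g$, and consider
$$\alpha\colon M_2\to K_2/J_2\oplus K_2'/J_2'.$$
The first component is onto. The subsheaf $gM_1$ maps to zero in the first summand, and with rank $u$ in the second one by Claim \ref{claim:rank}. So $\alpha$ has rank $2u$, and $\deg(\ker\alpha)\ge-2e+2(e-\varepsilon)=-2\varepsilon$. Clearly $I\subset\ker\alpha$.

By Claim \ref{claim:rank}, multiplication by $g'$ embeds $(S_1\otimes\cO)/M_1^{[y]}$ into the globally generated bundle $(S_2\otimes\cO)/I$. Hence $\deg I\le-\delta$. If $I\ne\ker\alpha$, then $(\ker\alpha)/I\subset M_2/I$ has degree at most $-y-1$. This gives $2\varepsilon\ge\delta+y+1$, against \eqref{eq:small}. So $I=\ker\alpha$. Thus $M_2/(I+gM_1)$ has rank $u$, which is the rank of $K_2/J_2$.
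\end{proof}

We now construct the surface. Let $U\subset\PP^1$ be the open set where $g'\colon R_1\to R_2$ is invertible. Its complement has at most $\eta$ points. The endomorphisms $T_l:=g'^{-1}l$ of $R_1|_U$, for $l\in S_1$, commute: indeed $g'^2T_lT_{l'}=ll'$ as maps to $R_3$, and $g'^2$ is injective. Moreover $T_l(g')=l$, so $g'$ is a cyclic vector. Hence $R_1|_U$ is the structure sheaf of a subscheme $B'\subset U\times V(g)$, finite and flat of degree $u$ over $U$, on which $l/g'$ acts as $T_l$. Since $S_1$ generates $R_1$, the points of each fiber of $B'$ are linearly independent.

As a set, $B'$ is the zero locus of $J_2$ in $U\times V(g)$. Indeed, $J_2$ vanishes on $B'$ by construction. Conversely, let $(t,x)$ be a zero of $J_2$. It is also a zero of $J_1$, so it gives non--zero functionals $\operatorname{ev}_a$ on $(R_a)_t$, for $a=1,2$, with $\operatorname{ev}_2\circ\, l=l(x)\operatorname{ev}_1$. Then $g'(x)\ne0$, and $\operatorname{ev}_1$ is a common eigenvector of the transposes of the $T_l$, with eigenvalues $l(x)/g'(x)$. So $(t,x)\in B'$. In particular, $B'$ contains $(t,f(t))$ for all $t\in\Gamma\cap U$, and this set is non--empty as $\eta<e$.

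Let $\Sigma'\subset\PP^1\times\PP^N$ be the zero locus of $I$. By Claim \ref{claim:lift}, its intersection with $V(g)$ agrees with $B'$ over a dense open subset of $\PP^1$. Since $g$ is general, the components of $\Sigma'$ dominating $\PP^1$ have dimension at most two, and $B'$ lies in the union of the two--dimensional ones. This union meets the general hyperplane section of the graph $C$ of $f$. So one of its components $\Sigma_0$ contains $C$.

Let $\Sigma$ be a resolution of $\Sigma_0$, with projections $\pi$ to $\PP^1$ and $\varphi$ to $\PP^N$. The general fiber $Z$ of $\pi$ has degree $v:=H\cdot Z\le u<e$. Hence $\varphi(\Sigma)\ne f(\PP^1)$, and $H^2\ge1$. The divisor $B\subset\Sigma$ of $g$ is then a smooth irreducible curve, birational to a component of $B'$. For general $l\in S_1$, the $H^2$ zeros of $l$ on $B$ lie over distinct points of $U$. These points are zeros of $\det(l\colon R_1\to R_2)$, so
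\begin{equation}\label{eq:H2}
1\le H^2\le\eta.
\end{equation}
By \eqref{eq:small} we get $y\ge2$, whence $\mu_1\ge3$. We also get $2H^2+v\le y+u<(u+1)y\le e$.

The map $S_1\otimes\cO\to\pi_*\cO_B(H)$ is generically surjective, and its image has non--negative degree. If $\gamma$ is the genus of $B$, the length of its cokernel is therefore at most
$$\deg\pi_*\cO_B(H)=H^2+1-\gamma-v\le H^2<e.$$
In particular $\gamma-1+v\le H^2$, and adjunction gives $K_{\Sigma/\PP^1}\cdot H=2\gamma-2+2v-H^2\le H^2$. Moreover, the map is surjective at some $t\in\Gamma$, so that $(t,f(t))$ has only one preimage in $\Sigma$. As $g$ is general, this holds at a general point of $C$. So $C$ lifts to a section of $\pi$, and $Z$ is irreducible. Its image has degree $v$ and a hyperplane section made of $v$ independent points. Thus it is a rational normal curve.

It remains to show that $\varphi(\Sigma)\subset Y_\bF$. Otherwise some $F_a$ gives a non--zero section of $aH$ vanishing on $C$. Since $H$ is nef, \eqref{eq:H2} yields $e\le aH^2\le(s+1)\eta$. We have $\max\{1,\delta\}\le\varepsilon\le y$, so \eqref{eq:growth} holds for $y'=\varepsilon$, and the integers $u$ and $\delta$ are the same for $\varepsilon$ as for $y$. As $\Delta_1(\varepsilon)\ge y\ge\varepsilon$, we get $\Delta_1(\varepsilon)-\Delta_b(\varepsilon)\ge\varepsilon$ for all $b\ge3$. Now \eqref{eq:ineq2} for $\varepsilon$, together with \eqref{eq:hyp}, gives
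$$s\eta+\binom s2\varepsilon\le(u+1)(s+1)\eta+(m-\kappa u)\varepsilon\le(s+1)\eta+\left(\binom s2-2\right)\varepsilon.$$
So $2\varepsilon\le\eta$, which contradicts $\varepsilon\ge\eta\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
By Lemma \ref{lem:scroll}, the assertion holds when $\mu_1=2$. Suppose that $\mu$ is a counterexample of least degree $e$, and let $\Sigma$ be as in that lemma, with $v=H\cdot Z$. We look for sections of $\pi$ of degree less than $e$.

Since $K_\Sigma\cdot Z=-2$, a reducible fiber contains either two $(-1)$--curves or a multiple one. So it contains a $(-1)$--curve of $H$--degree at most $v/2$. We contract such curves one at a time, pushing $H$ forward, until we reach a Hirzebruch surface $\mathbb F_\nu$. Let $0\le m_i\le v/2$ be the degrees of the contracted curves. Write the image of $H$ as $v\sigma+bZ$, where $\sigma:=-\frac12K_{\mathbb F_\nu/\PP^1}$ satisfies $\sigma^2=0$ and $\sigma\cdot Z=1$. Then
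$$H^2=2vb-\sum m_i^2,\qquad K_{\Sigma/\PP^1}\cdot H=-2b+\sum m_i.$$
Hence $vb\le H^2+\frac v2K_{\Sigma/\PP^1}\cdot H\le(1+\frac v2)H^2$. This gives $b\le H^2$ if $v\ge2$. If $v=1$, then all the $m_i$ vanish, and again $b\le H^2$. Intersecting with the section $\sigma-\frac\nu2Z$ gives $v\nu\le2b$.

For $i\ge1$, let $C_i\subset\Sigma$ be the pull--back of a general member of the very ample system $|\sigma+(\frac\nu2+i)Z|$. It is a section of $\pi$. It maps birationally onto its image in $\PP^N$, because the system separates the points of a general fiber of $\varphi$. Moreover,
$$H\cdot C_1=b+\frac{v\nu}2+v\le2H^2+v<e.$$
Let $i$ be the least index such that $\varphi(C_i)$ is not a rational normal curve, and let $\mu'$ be its type. Such an index exists, since the degrees tend to infinity. If $i=1$, then $\mu'$ has degree less than $e$.

If $i>1$, specialize $C_i$ to $C_{i-1}\cup Z$. The bundle $M:=\varphi^*\Omega_{\PP^N}(1)$ has no $H^1$ on $C_{i-1}$ or on $Z$, as both are rational normal curves. From the sequence
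$$0\to M|_{C_{i-1}}\to M(Z)|_{C_{i-1}\cup Z}\to M|_Z\to0$$
and semicontinuity, we get $H^1(M(Z)|_{C_i})=0$. This means that $\mu'_1=2$.

In both cases $\dim\mathcal Y_{\mu'}<\dim\bS$, and $\mu'$ belongs to a finite set of types. The curves $C_i$ cover a dense subset of $\Sigma$, so $f(\PP^1)\times\{\bF\}\subset\mathcal Y_{\mu'}$. Since $(f,\bF)\in\mathcal T$ is general, this contradicts the choice of $\mathcal T$.
\end{proof}

\section{$k$--irrationality degree of general hypersurfaces}\label{sec:bounds}

In this section $n\ge3$, and $X\subset\PP^{n+1}$ is very general of degree $d\ge2n+2$. In particular, $X$ contains no lines. We need the following result \cite[Proposition 4.1]{BCFS2}.

\begin{proposition}\label{prop:BCFS}
Let $1\le k\le n-1$. Suppose that a general point of $X$ lies on an irreducible $k$--dimensional subvariety $Z$ with a dominant map $Z\dashrightarrow\PP^k$ of degree $c\le d-3$. Then $Z\subset V^{d-c}_p$ for some $p\in X$, and the projection from $p$ maps $Z$ onto a $k$--dimensional rational subvariety of $\Lambda^{d-c}_p$.
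\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For the first assertion it suffices to treat $k=2$. If $n\le9$, it follows from \eqref{eq:known}. Let $n\ge10$ and $h:=h_n+2$. Then $s=h_n\ge5$. Since $n<\binom{h-1}2$, we have $\kappa=\binom h2-1-n\ge h-1=s+1$. So \eqref{eq:hyp} holds.

A rational surface $R\subset Y_\bF$ has a dense subset covered by rational curves of one type $\mu$ and of degree greater than $N$. Then $\mu_1\ge2$ and $R\times\{\bF\}\subset\mathcal Y_\mu$. By Proposition \ref{prop:curves}, $\mathcal Y_\mu$ has codimension at least $N+1=n$ in $\PP^N\times\bS$. By Lemma \ref{lem:transfer}, the pairs $(p,\ell)$ such that $\ell$ lies on a rational surface in $\Lambda^h_p$ belong to countably many subvarieties of $\PP(T_X)$ of dimension at most $n-1$. Each line meets $X$ in finitely many points, so none of these lines contains a very general point of $X$.

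If $c:=\irr_2(X)\le d-h$, then $\Lambda^{d-c}_p\subset\Lambda^h_p$, and Proposition \ref{prop:BCFS} gives such a line through a general point. Therefore $\irr_2(X)\ge d-h_n-1$.

Now let $2\le k\le n-6$, and suppose that \eqref{eq:lower} fails. By \eqref{eq:known} and the first assertion, we must have $\irr_k(X)=d-h$, where now $h:=n+1-k$ and $7\le h\le h_n+1$. Then $h_n\ge6$ and $n\ge\binom{h_n}2\ge2h_n$, so $h\le n+1-h_n$. By Theorem \ref{thm:cones}(i), every $\Lambda^h_p$ is integral of dimension $k$. So Proposition \ref{prop:BCFS} shows that a general point of $X$ lies on a cone $V^h_p$ whose base is rational.

If $h\ge8$, this contradicts Theorem \ref{thm:cones}(ii). If $h=7$, the same theorem shows that these cones lie on countably many subvarieties of dimension at most $3+\dim V^7_p=n-2$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\mathcal I$ be the variety of triples $(p,q,\Phi)$, where $p\ne q$ and $\Phi$ is a form of degree $d$ whose restriction to $\ell=\langle p,q\rangle$ vanishes on $hp+q$. It is a vector bundle over the variety of pairs $(p,q)$, hence irreducible.

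The variety $\mathcal I$ dominates the variety of pairs $(q,\Phi)$ with $\Phi(q)=0$, because the $h$ equations imposed on $p$ define a locus of dimension at least $n+1-h>0$. As $d>h$, it also dominates the irreducible variety of triples $(p,\ell,\Phi)$ with contact order at least $h$. So a general point $q\in X$ lies on a line $\ell=\langle p,q\rangle$ such that $\Lambda^h_p$ is a general complete intersection and $\ell$ is a general point of it.

By assumption, there is a dominant rational map $\PP^m\dashrightarrow\Lambda^h_p$, where $m=n+1-h>k$. A general $k$--plane through one point of the fiber over $\ell$ misses the other points of that fiber. Hence it maps birationally onto a rational subvariety $R\subset\Lambda^h_p$ containing $\ell$.

Let $Z$ be a component through $q$ of the intersection of $X$ with the cone over $R$. Since $X$ contains no lines, $Z$ has dimension $k$ and dominates $R$. The projection $Z\dashrightarrow R$ has degree at most $d-h$. Thus $\irr_k(X)\le d-h$.

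Finally, fix $j\ge6$ and take $h=j$ and $k=n-j$. For large $n$ the unirationality assumption holds by \cite{PS}, so $\irr_{n-j}(X)\le d-j$. The opposite inequality follows from \eqref{eq:lower}.
\end{proof}

\begin{remark}
Let $\conngon(X)$ be the least gonality of an irreducible curve through two general points of $X$. For $n\ge4$, Proposition \ref{prop:curves} also gives $\conngon(X)\ge d-h_n-1$, which is one less than the upper bound in \cite[Theorem 1.3]{BCFS2}.

For $n\le9$ this follows from \eqref{eq:known} with $k=1$. For $n\ge10$, set $h=h_n+2$. Arguing as for Theorem \ref{thm:lower}, curves of gonality at most $d-h$ covering $X$ lie on cones over rational normal curves $R\subset\Lambda^h_p$. Rational normal curves of degree $e$ in $\PP^N$ depend on $(N+1)e+N-3$ parameters, and each imposes $De+s$ independent conditions on $\bS$. By the argument of Lemma \ref{lem:transfer}, the pairs $(p,R)$ depend on at most $n+m-3-\kappa e<2n-2$ parameters. This is too few to connect two general points of $X$.
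\end{remark}

\begin{example}
Let $n=100$, so that $h_n=14$. For $2\le k\le94$, the bound \eqref{eq:known} reads $\irr_k(X)\ge d-\min\{101-k,19\}$. Theorem \ref{thm:lower} gives $\irr_k(X)\ge d-\min\{100-k,15\}$, which is strictly larger for each of these values of $k$.
\end{example}

\end{document}
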